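\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}
\newcommand{\calR}{\mathcal R}

\begin{document}

\title[A Short Construction of Branching Subset Currents]{A Short Construction of Uniquely Ergodic Branching Subset Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
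Kapovich recently proved that nonabelian free groups and closed hyperbolic surface groups admit a non-rational subset current whose support consists of Cantor sets and carries only multiples of that current. He also realized every nonempty metrizable Choquet simplex by the currents on a minimal lamination of this kind.

We give short direct proofs of both theorems. The current is an explicit sum of translates of a shift-invariant measure, and it is determined by its restriction to one compact set. We need neither the rooted-tree model of subset currents nor an existence theorem for malnormal subgroups. As a result, the first theorem extends to all non-elementary hyperbolic groups, including those with torsion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bonahon's geodesic currents~\cite{Bon88,Bon91} are invariant measures on pairs of boundary points of a hyperbolic group. They complete the set of weighted conjugacy classes of elements of infinite order. Kapovich and Nagnibeda~\cite{KN13} allowed larger boundary sets in order to treat conjugacy classes of subgroups in the same way, and Sasaki~\cite{Sas22} carried their theory over to surfaces.

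For a non-elementary word-hyperbolic group $G$, let $\calH(\partial G)$ be the space of closed subsets of $\partial G$ with at least two points, in the Hausdorff topology, and let $\partial_2G$ be the subspace of two-point sets. The cone $\SC(G)$ of \emph{subset currents} consists of the $G$-invariant positive Borel measures on $\calH(\partial G)$ that are finite on compact sets. The remaining terminology is recalled in Subsection~\ref{subsec:currents}.

Kapovich~\cite{Kap26} constructed non-rational currents that are determined up to scale by their supports and whose supports avoid $\partial_2G$. His main theorem is the following statement for free and closed surface groups, and he extends the construction to torsion-free hyperbolic groups.

\begin{mainthm}\label{mainthm:main}
Let $G$ be any non-elementary word-hyperbolic group, for instance $F_N$ with $N\ge2$ or the fundamental group of a closed hyperbolic surface. Some nonzero $\mu\in\SC(G)$ satisfies all of the following.
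\begin{enumerate}[(a)]
\item The current $\mu$ is support-uniquely ergodic, that is,
\[
 \{\rho\in\SC(G):\supp(\rho)\subseteq\supp(\mu)\}=\R_{\ge0}\,\mu .
\]
\item All members of $\supp(\mu)$ are Cantor sets, so $\supp(\mu)\cap\partial_2G=\varnothing$.
\item The set $\supp(\mu)$ is uncountable, and $\mu$ is not rational.
\end{enumerate}
\end{mainthm}

We prove Theorem~\ref{mainthm:main} in Section~\ref{sec:main}. The same construction gives the second main theorem of~\cite{Kap26}.

\begin{mainthm}[Universality]\label{mainthm:universality}
Let $G$ be $F_N$ with $N\ge2$ or the fundamental group of a closed hyperbolic surface. For each nonempty metrizable Choquet simplex $\mathcal K$ there is an uncountable minimal subset lamination $L\subseteq\calH(\partial G)$ satisfying all of the following.
\begin{enumerate}[(a)]
\item All leaves of $L$ are Cantor sets, so $L$ is genuinely branching.
\item Some compact convex base of $\SC_G(L)$ is affinely homeomorphic to $\mathcal K$, and the homeomorphism matches the ergodic rays with the extreme points of $\mathcal K$.
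\item Each nonzero current in $\SC_G(L)$ has support $L$ and is not rational.
\end{enumerate}
\end{mainthm}

We prove Theorem~\ref{mainthm:universality} in Section~\ref{sec:universality}.

The proofs in~\cite{Kap26} pull a $\Z$-subshift back to $F_2$ and code it by subtrees of the Cayley tree of $F_4$. A groupoid correspondence turns invariant measures into root-change invariant measures, and the rooted-tree model of~\cite{KN13} turns these into currents on $F_4$. The currents are then moved to $G$ by Sasaki's induction theorem, through a malnormal quasiconvex subgroup supplied by Kielak and Linton~\cite{KL24}.

We work in $G$ from the start. Take any quasiconvex subgroup $H=F(a,b)$. A binary sequence $y$ tells us which $b$-edges to delete from the Cayley tree of $H$, and $S_y$ is the boundary of the component of $1$. The sets $S_y$ form a compact copy $K$ of the subshift, on which $a^{-1}$ acts as the shift. A shift-invariant measure $\lambda$ on $K$ gives the current
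\[
 \mu_\lambda=\sum_{tH\in G/H}t_*\Bigl(\lambda+\sum_{w\text{ ends in }b^{\pm1}}w_*\bigl(\lambda|_{\{y(0)=0\}}\bigr)\Bigr).
\]
Conversely, a current carried by $GK$ is determined by its restriction to $K$, and that restriction is shift-invariant. This gives uniqueness however the translates of $K$ overlap, which is why malnormality is not needed.

\begin{rem}[Sources of the ideas]
From~\cite{Kap26} we take the plan of coding a subshift by trees so that shifts become translations, the two symbolic inputs in Theorem~\ref{thm:inputs}, and the visual-metric argument in Lemma~\ref{lem:ball}. No result of that paper is used. Summation over $G/H$ is the formula for Sasaki's induction map~\cite{Sas22}.

Our trees are universal covers of a line with a loop attached at each $n$ with $y(n)=1$. Gluing blocks along a random sequence in this way is a known source of invariant random subgroups~\cite{ABB20}. The formula for $\mu_\lambda$ comes from counting the clusters of an invariant percolation; see Remark~\ref{rem:percolation}, and see~\cite{BLS15} for the relation between such clusters and unimodular random trees.
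\end{rem}

\begin{rem}[Scope]
The coding in~\cite{Kap26} also accepts $F_2$-subshifts and produces $4$-regular trees. The two theorems require neither feature, and our coding has neither. We do not treat the results on pattern complexity in the second part of that paper.
\end{rem}

Section~\ref{sec:prelim} fixes terminology and states the standard facts we use. Section~\ref{sec:coding} builds the current, and Sections~\ref{sec:main} and~\ref{sec:universality} deduce the two theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Subset laminations and subset currents}\label{subsec:currents}

From now on $G$ is a non-elementary word-hyperbolic group. The space $\calH(\partial G)$ is locally compact, separable and metrizable. We give $\SC(G)$ the weak-* topology defined by continuous functions of compact support.

\begin{defn}
\begin{enumerate}[(1)]
\item A \emph{subset lamination} is a closed $G$-invariant set $L\subseteq\calH(\partial G)$, and its points are its \emph{leaves}. It is \emph{minimal} if it is nonempty and every orbit in it is dense. It is \emph{genuinely branching} if $L\cap\partial_2G=\varnothing$.
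\item We put $\SC_G(L)=\{\rho\in\SC(G):\supp(\rho)\subseteq L\}$. The extreme rays of this cone are its \emph{ergodic rays}. A \emph{base} is a convex set of nonzero currents in the cone that meets each ray exactly once.
\item A current is \emph{rational} if it is a nonnegative multiple of $\sum_{gJ\in G/J}\delta_{g\Lambda J}$, where $J\le G$ is an infinite quasiconvex subgroup with limit set $\Lambda J$. In particular, a nonzero rational current has atoms.
\end{enumerate}
\end{defn}

\subsection{Invariant measures on subshifts}

Let $\sigma$ be the shift $(\sigma y)(n)=y(n+1)$ on $\{0,1\}^\Z$. For a subshift $Y$, write $\calM(Y)$ for the cone of finite $\sigma$-invariant Borel measures on $Y$, and $\calM^1(Y)$ for the nonempty compact convex set of probability measures in it. If $Y$ is infinite and minimal, then every orbit is infinite and dense. Hence every nonzero $\lambda\in\calM(Y)$ has no atoms and has support $Y$.

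\begin{thm}[Symbolic inputs]\label{thm:inputs}
\begin{enumerate}[(1)]
\item The Fibonacci subshift, generated by $0\mapsto01$, $1\mapsto0$, is infinite, minimal and uniquely ergodic~\cite{Que10}.
\item Each nonempty metrizable Choquet simplex is affinely homeomorphic to $\calM^1(Y)$ for some minimal subshift $Y\subseteq\{0,1\}^\Z$ \textup{(Downarowicz~\cite{Dow91})}.
\end{enumerate}
\end{thm}

Theorem~\ref{mainthm:main} uses only part~(1).

\subsection{Quasiconvex free subgroups}

By ping-pong, $G$ contains a quasiconvex free subgroup of rank two; see, for example,~\cite[Theorem~1]{Git99}. For free and surface groups, Lemma~\ref{lem:separated} gives explicit choices.

\begin{conv}\label{conv:H}
Fix a quasiconvex subgroup $H=F(a,b)\le G$, and let $X$ be its Cayley tree. Points of $H$ and $\partial H$ are written as finite and infinite reduced words. The inclusion of $H$ is a quasi-isometric embedding, so it induces an $H$-equivariant topological embedding $\partial H\to\partial G$, which we treat as an inclusion. Fix a set $\calR\ni1$ of representatives for the cosets in $G/H$.
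\end{conv}

\begin{lem}\label{lem:ball}
For each compact $C\subseteq\calH(\partial G)$ there is a finite set $B\subseteq G$ with the following property. If $T\subseteq X$ is a subtree, $g\in G$ and $g\,\partial T\in C$, then $gv\in B$ for some vertex $v$ of $T$.
\end{lem}

\begin{proof}
Diameter in a visual metric is a positive continuous function on $C$, so it is at least some $\varepsilon>0$. Choose $\xi,\eta\in\partial T$ with $g\xi$ and $g\eta$ at distance at least $\varepsilon$. The Gromov product of $g\xi$ and $g\eta$ at $1$ is then bounded in terms of $\varepsilon$. The line from $\xi$ to $\eta$ lies in $T$, and $g$ sends its vertices to a quasigeodesic in $G$ whose constants do not depend on $g$, $\xi$ or $\eta$. By stability of quasigeodesics~\cite[Theorem~III.H.1.7]{BH99}, this quasigeodesic meets a ball $B$ about $1$ whose radius is bounded in terms of $\varepsilon$.
\end{proof}

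\section{Encoding a \texorpdfstring{$\Z$}{Z}-subshift by forests}\label{sec:coding}

\begin{conv}\label{conv:Y}
Let $Y\subseteq\{0,1\}^\Z$ be an infinite minimal subshift. Let $h:H\to\Z$ be the homomorphism with $h(a)=1$ and $h(b)=0$.
\end{conv}

\subsection{The tree coding}

For $y\in Y$, form the forest $X_y$ by deleting from $X$ every edge $[v,vb]$ with $y(h(v))=0$. All $a$-edges are kept. Let $T_y$ be the component of $1$, and put $S_y=\partial T_y\subseteq\partial G$.

\begin{lem}\label{lem:coding}
\begin{enumerate}[(1)]
\item For all $y\in Y$ we have $a^{-1}S_y=S_{\sigma y}$.
\item If $y(0)=1$, then $bS_y=S_y$.
\item If $y(0)=0$, then every vertex of $T_y$ other than $1$ begins with $a^{\pm1}$.
\item Each $S_y$ is a Cantor set containing $a^\infty$, and $y\mapsto S_y$ is a topological embedding of $Y$ in $\calH(\partial G)$.
\end{enumerate}
\end{lem}

\begin{proof}
By definition $a^{-1}X_y=X_{\sigma y}$ and $bX_y=X_y$. Thus $a^{-1}T_y$ is the component of $a^{-1}$ in $X_{\sigma y}$, which contains $1$. This gives~(1). Similarly $bT_y$ is the component of $b$ in $X_y$, which contains $1$ when $y(0)=1$. This gives~(2). When $y(0)=0$, both $b$-edges at $1$ are deleted, which gives~(3).

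For~(4), note that $T_y$ contains the $a$-axis, and that a vertex $v$ of $T_y$ has degree $4$ if $y(h(v))=1$ and degree $2$ otherwise. A segment all of whose vertices have degree $2$ uses only $a$-edges, so it corresponds to a run of zeros in $y$. These runs have bounded length, because $Y$ does not contain the zero sequence. Hence every ray in $T_y$ passes infinitely many branch points, and $S_y$ is a Cantor set.

The length-$n$ prefixes of the words in $S_y$ are the vertices of $T_y$ at distance $n$ from $1$, and these depend only on $y(-n),\dots,y(n)$. So $y\mapsto S_y$ is continuous. It is injective because $a^nb^\infty\in S_y$ if and only if $y(n)=1$. As $Y$ is compact, it is an embedding.
\end{proof}

Put
\[
 K=\{S_y:y\in Y\},\qquad K_i=\{S_y:y\in Y,\ y(0)=i\},\qquad L=\bigcup_{g\in G}gK .
\]
We identify $Y$ with the compact set $K$. By Lemma~\ref{lem:coding}(1), $\calM(Y)$ is then the cone of finite $a$-invariant measures on $K$. The sets $K_0$ and $K_1$ are clopen in $K$.

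\subsection{The resulting subset current}

Let $W\subseteq H$ be the set of reduced words whose last letter is $b^{\pm1}$. For $\lambda\in\calM(Y)$ put $\lambda_i=\lambda|_{K_i}$, and define Borel measures on $\calH(\partial G)$ by
\begin{equation}\label{eq:current}
 \nu_\lambda=\lambda+\sum_{w\in W}w_*\lambda_0=\lambda_1+\sum_{w\in W\cup\{1\}}w_*\lambda_0,
 \qquad
 \mu_\lambda=\sum_{t\in\calR}t_*\nu_\lambda .
\end{equation}
The terms of $\mu_\lambda$ are concentrated on the compact sets
\begin{equation}\label{eq:pieces}
 tK\quad(t\in\calR),\qquad\qquad twK_0\quad(t\in\calR,\ w\in W).
\end{equation}

\begin{lem}\label{lem:finite}
A compact set $C\subseteq\calH(\partial G)$ meets the sets~\eqref{eq:pieces} for only finitely many indices $t$ and $(t,w)$.
\end{lem}

\begin{proof}
Take $B$ from Lemma~\ref{lem:ball}. If $tS_y\in C$, then $tH$ meets $B$, which leaves finitely many $t$. If $twS_y\in C$ and $y(0)=0$, then $twv\in B$ for some vertex $v$ of $T_y$. By Lemma~\ref{lem:coding}(3) there is no cancellation in $wv$. An element of $B$ determines $t$ and the word $wv$, and this word has only finitely many prefixes $w$.
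\end{proof}

\begin{prop}\label{prop:current}
If $0\ne\lambda\in\calM(Y)$, then $\mu_\lambda$ is a subset current on $G$ with no atoms and with support $L$. The set $L$ is an uncountable minimal subset lamination whose leaves are Cantor sets.
\end{prop}

\begin{proof}
Multiplying a reduced word on the left by a letter does not change its last letter, unless the word is empty or is the inverse of that letter. Therefore
\[
 aW=W\qquad\text{and}\qquad b\,(W\cup\{1\})=W\cup\{1\}.
\]
We also have $a_*\lambda=\lambda$, and $b_*\lambda_1=\lambda_1$ by Lemma~\ref{lem:coding}(2). So the first expression for $\nu_\lambda$ in~\eqref{eq:current} is $a$-invariant and the second is $b$-invariant. Thus $\nu_\lambda$ is $H$-invariant, and $\mu_\lambda$ is $G$-invariant. It is finite on compact sets by Lemma~\ref{lem:finite}, and it has no atoms because $\lambda$ has none.

The supports of $\lambda$ and $\lambda_0$ are $K$ and $K_0$. By Lemma~\ref{lem:finite} the union of the sets~\eqref{eq:pieces} is closed, so it is the support of $\mu_\lambda$. This support is $G$-invariant and lies between $K$ and $L$. Hence it equals $L$.

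In particular $L$ is closed. It is uncountable because it supports a nonzero measure without atoms, and its leaves are Cantor sets by Lemma~\ref{lem:coding}(4). Every $G$-orbit in $L$ contains an $\langle a\rangle$-orbit in $K$. That orbit is dense in $K$, so the $G$-orbit is dense in $L$.
\end{proof}

\begin{rem}\label{rem:percolation}
The following interpretation explains~\eqref{eq:current} but is not needed in the proofs. The measure $\nu_\lambda$ is the $\lambda$-average of $\sum_T\delta_{\partial T}$, where $T$ runs over the components of $X_y$. The term indexed by $w\in W$ counts the component whose vertex nearest to $1$ is $w$, when there is one.
\end{rem}

\section{The main existence theorem}\label{sec:main}

\begin{lem}\label{lem:restriction}
The restriction $\rho\mapsto\rho|_K$ is an injective $\R_{\ge0}$-linear map $\SC_G(L)\to\calM(Y)$.
\end{lem}

\begin{proof}
The set $K$ is compact and $a$-invariant, so $\rho|_K$ is finite and $a$-invariant. Two currents with the same restriction to $K$ have the same restriction to each $gK$. These countably many Borel sets cover $L$.
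\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm:main}]
Let $Y$ be the Fibonacci subshift, let $\lambda$ be its invariant probability measure, and put $\mu=\mu_\lambda$. Proposition~\ref{prop:current} gives $\supp(\mu)=L$ and properties~(b) and~(c). By Lemma~\ref{lem:restriction} the cone $\SC_G(L)$ embeds linearly in the single ray $\calM(Y)=\R_{\ge0}\lambda$. Since $\SC_G(L)$ contains $\mu\ne0$, it equals $\R_{\ge0}\mu$. This is~(a).
\end{proof}

\section{Universality of carried-current simplices}\label{sec:universality}

For Theorem~\ref{mainthm:universality} the restriction map must also be onto. It suffices to choose $H$ so that
\begin{equation}\label{eq:separated}
 \partial H\cap g\,\partial H\ \text{ is finite for every } g\in G\setminus H .
\end{equation}

\begin{lem}\label{lem:separated}
If $G$ is $F_N$ with $N\ge2$ or the fundamental group of a closed hyperbolic surface, then $G$ has a quasiconvex free subgroup $H$ of rank two satisfying~\eqref{eq:separated}.
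\end{lem}

\begin{proof}
In $F_N$, let $a$ and $b$ be two members of a free basis. Distinct cosets of $H=\langle a,b\rangle$ span disjoint subtrees of the Cayley tree, and disjoint subtrees have no common end.

Cut a closed hyperbolic surface, orientable or not, into pairs of pants along disjoint simple closed geodesics. These lift to a locally finite family of disjoint lines in $\mathbb H^2$. Let $P$ be a complementary region and $H$ its stabilizer. Then $P$ is convex and $P/H$ is an open pair of pants, so $H$ is free of rank two. It acts cocompactly on the closure of $P$ in $\mathbb H^2$, so it is quasiconvex and $\partial H$ is the ideal boundary of $P$. If $g\notin H$, one of the lines separates $P$ from $gP$. Only the two endpoints of that line can belong to $\partial H\cap g\,\partial H$.
\end{proof}

\begin{prop}[Measure-cone correspondence]\label{prop:cone}
If~\eqref{eq:separated} holds, then $\lambda\mapsto\mu_\lambda$ is a continuous $\R_{\ge0}$-linear bijection $\calM(Y)\to\SC_G(L)$.
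\end{prop}

\begin{proof}
We claim that all the sets~\eqref{eq:pieces}, other than $K$ itself, are disjoint from $K$. For $t\ne1$, a member of $tK$ or $twK_0$ is an infinite subset of $t\,\partial H$. By~\eqref{eq:separated} it is not contained in $\partial H$, so it is not in $K$. For $w\in W$, a member of $wK_0$ consists of words beginning with $w$, by Lemma~\ref{lem:coding}(3). It therefore omits $a^\infty$ and is not in $K$.

The claim gives $\mu_\lambda|_K=\lambda$. So the injective map of Lemma~\ref{lem:restriction} is onto, with inverse $\lambda\mapsto\mu_\lambda$.

Let $f$ be a continuous function of compact support on $\calH(\partial G)$. By Lemma~\ref{lem:finite}, a fixed finite set of terms of~\eqref{eq:current} accounts for $\int f\,d\mu_\lambda$. Since $K_0$ is clopen in $K$, each of them is the $\lambda$-integral of a fixed continuous function on $K$. Hence $\mu_\lambda$ depends continuously on $\lambda$.
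\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm:universality}]
Take $H$ from Lemma~\ref{lem:separated}. If $\mathcal K$ is a point, let $Y$ be the Fibonacci subshift. Otherwise take $Y$ from Theorem~\ref{thm:inputs}(2); it is infinite, since a finite minimal subshift is uniquely ergodic. In both cases $\calM^1(Y)$ is affinely homeomorphic to $\mathcal K$.

By Proposition~\ref{prop:current}, $L$ is an uncountable minimal subset lamination satisfying~(a). By Proposition~\ref{prop:cone}, each nonzero current in $\SC_G(L)$ has the form $\mu_\lambda$, so Proposition~\ref{prop:current} also gives~(c). Finally, $\calM^1(Y)$ is a compact convex base of $\calM(Y)$. Proposition~\ref{prop:cone} therefore maps it by an affine homeomorphism onto a compact convex base of $\SC_G(L)$. The extreme points of a base lie exactly on the extreme rays of its cone, which completes~(b).
\end{proof}

We also recover the extension of universality given in~\cite{Kap26}. This is the only place where we use the existence of malnormal subgroups.

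\begin{cor}[Hyperbolic-group universality]
The conclusions of Theorem~\ref{mainthm:universality} hold for every non-elementary torsion-free hyperbolic group $G$.
\end{cor}

\begin{proof}
By~\cite{Kap99} (Theorem~7.7 in the arXiv version), $G$ has a quasiconvex free subgroup $H$ of rank two with $H\cap gHg^{-1}=\{1\}$ for all $g\notin H$. We only need to check~\eqref{eq:separated}. Suppose $g\xi=\eta$ with $\xi,\eta\in\partial H$, and write $\xi_n,\eta_n$ for the prefixes of length $n$. The quasigeodesic rays $(g\xi_n)$ and $(\eta_m)$ are at finite Hausdorff distance. Since balls in $G$ are finite, $\eta_m^{-1}g\xi_n=\eta_{m'}^{-1}g\xi_{n'}$ for some $m,m'$ and some $n\ne n'$. Then $g\xi_n\xi_{n'}^{-1}g^{-1}=\eta_m\eta_{m'}^{-1}$ is a nontrivial element of $H\cap gHg^{-1}$, so $g\in H$.
\end{proof}

\section{Disclosure of AI use}

The arguments and text of this paper were produced by an AI system. They have not been refereed.

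\end{document}
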